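\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\date{}
\newcommand{\ep}{\varepsilon}
\begin{document}
\baselineskip=14pt
\begin{center}
{\Large\bf Hawking effect and local temperature of a dynamical Kerr black hole, including the extreme case}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Hawking effect near a slowly evolving Kerr black hole is derived from quantum field theory, with error bounds. The event horizon is shown to be smooth, even if the hole becomes extreme while accreting. The response of a detector held at constant redshift is found exactly in the near-horizon limit, and it is the same in every Hadamard state. During a non-extreme or an extreme era it is Planckian with $2\pi T=\kappa-\Theta/2$, where $\kappa$ and $\Theta$ are the inaffinity and the expansion of the horizon generators. This fixes the angle-dependent correction to the temperature, which tortoise coordinate methods leave undetermined. An extreme hole of growing mass $m$ has $T\simeq\sqrt{\dot m}/(2\pi m)$.
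\end{abstract}

\section{Introduction}

A stationary black hole radiates at a temperature proportional to its surface gravity \cite{Haw}. In 1976 Damour and Ruffini obtained this temperature by continuing outgoing waves across the horizon \cite{DR}, and Unruh related it to the response of a detector held near the horizon \cite{Unruh}. Zhao and collaborators adapted the first method to time-dependent metrics. In this way Yang, Zhao and Liu found that the temperature of a dynamical Kerr black hole depends on the polar angle and does not vanish in the extreme case \cite{YZL}. The method is still in use \cite{Chen}. However, it involves no quantum state and no error estimate, and its dynamical corrections change with the choice of tortoise coordinate.

Derivations from field theory rest on the Hadamard form of the two-point function \cite{FH,KW,GMS}. Moretti and Pinamonti treated local Killing horizons \cite{MP}. Kurpicz, Pinamonti and Verch proved that a scaling limit at one section of a spherically symmetric trapping horizon is thermal \cite{KPV}, and Alves has added propagation estimates for Vaidya space-times \cite{Alves}. Dorau, Much and Verch treated axisymmetric Killing horizons and left the dynamical case open \cite{DMV}. For rotating dynamical holes there are a tunneling argument at marginally trapped surfaces \cite{ST} and a surface gravity for homothetic, slowly rotating metrics \cite{GKB}. Detectors have been studied in dynamical spherical space-times \cite{Acq}, for slowly varying acceleration in flat space \cite{KP,BV}, and for uniform acceleration in curved space \cite{HK}.

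To our knowledge, it has not been shown that a rotating dynamical horizon has a thermal spectrum with an error smaller than the angular variation of its temperature. We prove this for the metric of \cite{YZL}, with both mass and spin slowly varying. The main results are the exact correlation function (\ref{W0}), the Planck law (\ref{planck}), and the explicit temperatures (\ref{TI}) and (\ref{TII}). For small constant rotation parameter, the temperature difference between equator and pole is five times that of \cite{YZL}. In the extreme case the temperature is of the order of the square root of the accretion rate, whereas the value in \cite{YZL} is linear in the rate of evolution.

Sec.~2 constructs the event horizon. Sec.~3 derives the detector response and the temperature. Sec.~4 discusses the angular dependence, the extreme case and the scope of the results. We set $G=c=\hbar=k_B=1$ and fix a unit of length.

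\section{The dynamical Kerr black hole and its horizon}

With $\rho^2=r^2+a^2\cos^2\theta$, $\Sigma=r^2+a^2$ and $\Delta=\Sigma-2mr$, the metric is
\begin{align}
ds^2={}&-\Big(1-\frac{2mr}{\rho^2}\Big)dv^2+2\,dv\,dr-\frac{4mra\sin^2\theta}{\rho^2}dv\,d\varphi-2a\sin^2\theta\,dr\,d\varphi\nonumber\\
&+\rho^2d\theta^2+\frac{\Sigma^2-\Delta a^2\sin^2\theta}{\rho^2}\sin^2\theta\,d\varphi^2 .\label{metric}
\end{align}
The vector $-\partial_r$ is null, geodesic and future directed. We take
\[
m=M(u),\qquad a=A(u),\qquad u=\ep v,
\]
where $\ep>0$ is small. The functions $M>0$ and $A$ are smooth and have derivatives of compact support. We assume that
\begin{equation}
|A|\le M,\qquad\text{and}\qquad dM/du>0\ \text{ wherever }|A|=M.\label{hyp}
\end{equation}
So the hole may gain or lose mass, and it may be extreme while it accretes. For $v$ beyond some $v_f$ it is a non-extreme Kerr hole. Put
\[
d=m^2-a^2,\qquad b=\sqrt{d+\ep},\qquad r_+=m+\sqrt d .
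\]
A dot means $\partial_v$ and a prime means $\partial_\theta$. The letters $c$ and $C$ denote positive constants independent of $\ep$. Since $d\ge0$ has a bounded second $u$-derivative, $|\dot d|\le C\ep\sqrt d$, and hence $|\dot b|\le C\ep$.

Let $f=r-R(v,\theta)$. The surface $\mathcal H=\{f=0\}$ is null when
\begin{equation}
F\equiv\rho^2g^{\mu\nu}\partial_\mu f\,\partial_\nu f=a^2\sin^2\theta\,\dot R^2-2\Sigma\dot R+\Delta+R'^2=0\quad\text{at }r=R.\label{null}
\end{equation}
Solving for the smaller root $\dot R$ gives an evolution equation,
\begin{gather}
\dot R=G(v,\theta,R,R'),\label{evol}\\
G(v,\theta,r,p)=\frac{\Delta+p^2}{\Sigma+D},\qquad
D=\sqrt{\Sigma^2-a^2\sin^2\theta\,(\Delta+p^2)}=\Sigma-a^2\sin^2\theta\,G.\nonumber
\end{gather}
For $m\le r\le r_1\equiv3\max M$ and small $p$, we have $D\ge c$ and $G$ is smooth. Its partial derivatives are
\begin{gather}
G_r=\frac{r-m-2rG}{D},\qquad G_p=\frac pD,\qquad G_\theta=\frac{a^2\sin\theta\cos\theta\,G^2}{D},\nonumber\\
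G_v=\frac{a\dot a(1-2G+G^2\sin^2\theta)-r\dot m}{D}.\label{Gder}
\end{gather}

We solve (\ref{evol}) backward in $v$, starting from $R=r_+$ for $v\ge v_f$ and regarding $\theta$ as a coordinate on a circle. By uniqueness $R$ is even about $\theta=0$ and $\theta=\pi$, so it is smooth on the sphere. By the method of characteristics, it stays smooth as long as $(R,R')$ stays in the above range and $R''$ stays bounded.

We first bound $R$. Let $r_0(v)=m+c_0b$ with $0<c_0<1/2$. By (\ref{hyp}) and compactness, $\dot m\ge c\ep$ wherever $d$ is below some fixed positive number. Elsewhere $d$ dominates $\dot m=O(\ep)$. Thus $\dot m+d/(\Sigma+D)\ge cb^2$ with $c$ independent of $c_0$. Since $\Delta(r_0)=c_0^2b^2-d$, a small $c_0$ gives
\begin{equation}
\dot r_0-G(v,\theta,r_0,0)\ge(c-Cc_0-Cc_0^2)\,b^2>0.\label{barrier}
\end{equation}
If $R$, followed backward, touched $r_0$ for a first time, then $R'=0$ and $\dot R\ge\dot r_0$ there, contradicting (\ref{barrier}). Likewise $R$ cannot touch $r_1$, where $G>0$. So $r_0<R<r_1$.

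Next we bound the derivatives. Let $\ell=\partial_v-G_p\partial_\theta$ be the derivative along characteristics. Differentiating (\ref{evol}) gives
\begin{gather}
\ell\dot R=G_r\dot R+G_v,\qquad \ell R'=G_rR'+G_\theta,\nonumber\\
\ell R''=(G_r+2G_{p\theta}+2G_{pr}R'+G_{pp}R'')R''+G_{\theta\theta}+2G_{r\theta}R'+G_{rr}R'^2.\label{char}
\end{gather}
If $\ell y=\alpha y+\beta$ with $\alpha>0$ and $|\beta|\le\Lambda\alpha$, and if $y=0$ at late times, then $|y|\le\Lambda$. We apply this on an interval $[v_*,\infty)$ on which $|\dot R|,|R'|,|R''|\le\ep^{3/4}$. There
\[
G_r\ge c(R-m)\ge c\sqrt\ep .
\]
The identity $a\dot a-R\dot m=-\dot d/2-(R-m)\dot m$ gives $|G_v|\le C\ep G_r$, so $|\dot R|\le C\ep$. Then $G_\theta=O(\ep^2)$, so $|R'|\le C\ep^{3/2}$. In the last equation of (\ref{char}) we have $G_{p\theta}=O(R')$, $G_{r\theta}=O(\ep)$ and $G_{\theta\theta}=O(\ep^2)$. The bracket is therefore at least $c\sqrt\ep$ and the source is $O(\ep^2)$, so $|R''|\le C\ep^{3/2}$.

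For small $\ep$ these bounds improve the assumed ones, and the solution extends to all $v$. Eq.~(\ref{null}) also gives $(R-m)^2=d+O(\ep)$. Altogether,
\begin{equation}
cb\le R-m\le Cb,\qquad|\dot R|\le C\ep,\qquad|R'|+|R''|\le C\ep^{3/2}.\label{bounds}
\end{equation}

On $\mathcal H$ the vector $\nabla f$ is null and future directed, so no causal curve passes from $r<R$ to $r>R$. In particular $\mathcal H$ is achronal. The solutions of (\ref{evol}) with $R(v_f)=r_++\delta$ and small $\delta>0$ fill an outer neighbourhood of any compact part of $\mathcal H$, and their generators reach the final Kerr exterior. Every point with $r>R$ can send a ray along $-\partial_r$ into such a neighbourhood. Hence \emph{for small $\ep$ the event horizon is the smooth surface $\mathcal H$, and it obeys (\ref{bounds}).} Smoothness of horizons that approach a non-extreme Kerr horizon was proved in \cite{CK,Hintz}. What we need here is that (\ref{bounds}) holds through finite changes of $m$ and $a$, extreme eras included.

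We now compute the geometry of $\mathcal H$. Its generator with $\ell v=1$ is $\ell=(\rho^2/D)\nabla f$. In the coordinates $(v,\theta,\varphi)$ on $\mathcal H$,
\begin{equation}
\ell=\partial_v-\frac{R'}{D}\partial_\theta+\frac{a(1-\dot R)}{D}\partial_\varphi,\qquad D=R^2+a^2-a^2\dot R\sin^2\theta.\label{ell}
\end{equation}
On $\mathcal H$ we have $\nabla_{\nabla f}\nabla f=\frac12\nabla(F/\rho^2)=(\partial_rF/2\rho^2)\nabla f$. So $\nabla_\ell\ell=\kappa\ell$ with
\begin{equation}
\kappa=\kappa_p+\ell\ln\frac{\rho^2}{D},\qquad\kappa_p=G_r=\frac{(1-2\dot R)R-m}{D}.\label{kappa}
\end{equation}
By (\ref{char}) and (\ref{bounds}), $\kappa-\kappa_p=O(\ep)$, and both $\kappa$ and $\kappa_p$ lie between $cb$ and $Cb$.

The metric $q$ of a section $v=\mathrm{const}$ has determinant $\sin^2\theta\,[\Sigma^2-a^2\sin^2\theta(\Delta+R'^2)]=D^2\sin^2\theta$. The expansion of $\ell$ is therefore
\begin{equation}
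\Theta=\frac{\dot D-R''-R'\cot\theta}{D}.\label{Theta}
\end{equation}

To make these quantities explicit, consider an open interval of $u$ of one of two types, and associate a scale $k$ with it:
\begin{center}
(I) a non-extreme era, $d>0$, $k=1$;\qquad (II) an extreme era, $d\equiv0$, $k=\sqrt\ep$.
\end{center}
Write (\ref{null}) as $(R-m)^2=d+2\Sigma\dot R-a^2\sin^2\theta\,\dot R^2-R'^2$. It has a formal solution in powers of $\ep$ in case (I) and of $\sqrt\ep$ in case (II), with coefficients smooth in $(u,\theta)$. Indeed, each new coefficient is obtained from the earlier ones on dividing by $2\sqrt d$, or by $4M\sqrt{dM/du}$, respectively. (Formal expansions of the first kind appear in \cite{Booth}.) With $\Sigma_+=r_+^2+a^2$ and $\kappa_0=(r_+-m)/\Sigma_+$, the first terms are
\begin{align}
\text{(I)}\quad R&=r_++\dot r_+/\kappa_0+O(\ep^2),\label{RI}\\
\text{(II)}\quad R&=m+2m\sqrt{\dot m}+\big(4m\dot m+m^2\ddot m/\dot m\big)+O(\ep^{3/2}).\label{RII}
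\end{align}
In (II), the second and third terms $x_1,x_2$ solve $x_1^2=4m^2\dot m$ and $2x_1x_2=4m\dot mx_1+4m^2\dot x_1$.

These series are asymptotic to the true horizon. A long enough truncation $R_n$ solves (\ref{evol}) up to $O(\ep^n)$. By the mean value theorem and (\ref{bounds}), $z=R-R_n$ obeys $\dot z=\alpha z+\beta z'+O(\ep^n)$ with $\alpha\ge c\sqrt\ep$. Integrating backward along the characteristics of this equation for a time $c/\ep$ gives
\[
|z|\le Ce^{-c/\sqrt\ep}+C\ep^{n-1/2}
\]
on any compact subinterval of the era.

For the derivatives, note that $\partial_\theta^jR$ with $j\ge3$ satisfies
\[
\ell\,\partial_\theta^jR=\big(G_r+O(\ep^{3/2})\big)\partial_\theta^jR+\text{a polynomial in lower derivatives},
\]
where the polynomial has bounded coefficients. By induction and (\ref{evol}), every $(u,\theta)$-derivative of $R$ is bounded by some power of $1/\ep$. Now use the sup-norm interpolation inequality $\|\partial^jz\|\le C(\|z\|+\|z\|^{1/2}\|\partial^{2j}z\|^{1/2})$ with $n$ large. It shows that the expansions may be differentiated any number of times.

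In particular $\kappa/k$ and $q$ have bounded derivatives in $(u,\theta)$. Also $\ell=\ep\partial_u+\Omega\partial_\varphi+O(\ep)$, where $\Omega$ is independent of $\theta$ and $\partial_\varphi$ is a Killing vector. Each Lie derivative of $\kappa$ or $q$ along $\ell$ thus gains a factor $\ep$. From now on $q(v)$ denotes the $2\times2$ matrix of $q$ in coordinates that are constant on generators. Along a generator, on a compact subinterval of an era,
\begin{equation}
ck\le\kappa\le Ck,\qquad\Big|\frac{d^j\kappa}{dv^j}\Big|\le Ck\ep^j,\qquad-C\ep^jq\le\frac{d^jq}{dv^j}\le C\ep^jq\qquad(j=1,2).\label{slow}
\end{equation}

\section{Hawking effect near the event horizon}

We first explain why a tortoise coordinate cannot fix the temperature. Take
\[
r_*=\zeta r+\frac1{2\kappa_*}\ln\frac{r-R}{w(v,\theta)},\qquad\zeta=\mathrm{const},\quad w>0.
\]
The method of \cite{YZL} requires $g^{-1}(dr_*,dr_*)/g^{-1}(dv,dr_*)\to1$ at $\mathcal H$. Using $F=2D\kappa_pf+O(f^2)$ and $\rho^2\nabla f=D\ell$, the limit is $(\kappa_p+2\zeta\kappa_*\ell R-\ell\ln w)/\kappa_*$. Hence
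\begin{equation}
\kappa_*=\frac{\kappa_p-\ell\ln w}{1-2\zeta\,\ell R}.\label{DR}
\end{equation}
The choice $\zeta=1$, $w=R$ gives the formula of \cite{YZL}, apart from a negligible term $R'^2/R$ in its numerator. Other choices of $w$ give any value at all. We therefore define the temperature by a measurement.

Let $\Phi$ be a quantum field with $(\Box-\mu^2)\Phi=0$ on the region $r>r_0(v)$, which contains $\mathcal H$. This region is globally hyperbolic. Indeed, $t=v-r$ has $g^{-1}(dt,dt)=-1-2mr/\rho^2$, and $g^{-1}(dt,dr)$ and $g^{-1}(dr,dr)$ are bounded, so $|dr/dt|\le C$ on causal curves. By (\ref{barrier}) the boundary $r=r_0$ is spacelike, and causal curves that leave through it cannot return. Causal diamonds are therefore compact.

Let $W(x_1,x_2)=\langle\Phi(x_1)\Phi(x_2)\rangle$ in any Hadamard state \cite{KW}. This means that, near the diagonal,
\begin{equation}
W=\frac1{8\pi^2}\Big(\frac U{\sigma_+}+V\ln\sigma_+\Big)+\text{a smooth function}.\label{had}
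\end{equation}
Here $\sigma$ is half the squared geodesic distance, $\sigma_+=\sigma+i0(t_1-t_2)$, $U^2$ is the van Vleck determinant, and $V$ is smooth.

Fix a generator $\gamma(v)$ of $\mathcal H$. Put $K=\int\kappa\,dv$ along it, so that $d\lambda=e^Kdv$ is an affine parameter. Let the worldline $x_N(v)$ have the same $v,\theta,\varphi$ as $\gamma(v)$, and radius
\begin{equation}
r=R+N^2\frac{D}{\rho^2}h,\qquad h(v)=\frac12\int_v^\infty e^{K(v)-K(y)}dy>0,\label{worldline}
\end{equation}
with $D/\rho^2$ evaluated on $\gamma$. The vector $\xi=\partial x_N/\partial(N^2)$ at $N=0$ has $g(\ell,\xi)=h$. So
\begin{equation}
g(\ell,\nabla_\ell\xi)=\frac{dh}{dv}-\kappa h=-\frac12,\label{hode}
\end{equation}
and the proper time obeys $d\tau/dv=N[1+O(N^2)]$. Thus $x_N$ hovers outside the horizon with constant redshift factor $N$. The reference clock is the advanced time, which ingoing light rays carry in from infinity; the same normalization was used for spherical holes in \cite{Fodor}. Only (\ref{hode}) will be used, so every family that is smooth in $N^2$, tends to $\gamma$ and has this redshift gives the same result.

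Place on $x_N$ a two-level detector with proper energy gap $\omega/N$ and a real switching function $\chi(v)\in C_0^\infty$. To lowest order in the coupling, its transition probability is proportional to \cite{Unruh,LS}
\begin{equation}
\mathcal F_N(\omega)=\iint d\tau_1d\tau_2\,\chi(v_1)\chi(v_2)\,e^{-i\omega(\tau_1-\tau_2)/N}\,W\big(x_N(v_1),x_N(v_2)\big).\label{resp}
\end{equation}
Its limit as $N\to0$ will be expressed through
\begin{align}
P&=\int_{v_2}^{v_1}e^{-K}dv,\nonumber\\
Q&=\mathrm{sgn}(v_1-v_2)\,[\det q(v_1)\det q(v_2)]^{1/4}\Big[\det\int_{v_2}^{v_1}e^Kq^{-1}dv\Big]^{1/2}.\label{PQ}
\end{align}
The product $PQ$ is unchanged by adding a constant to $K$ and by constant linear changes of the coordinates for $q$. The ratio $PQ/(v_1-v_2)^2$ is smooth and positive, and equals $1$ on the diagonal.

We begin with $U$ on $\gamma$. In a parallel orthonormal transverse frame, the neighbouring generators define a matrix $E$ of Jacobi fields with $E^TE=q$. The matrix $E^TdE/d\lambda$ is symmetric, because the generators have no twist. By reduction of order, the Jacobi matrix with $J=0$ and $dJ/d\lambda=1$ at $v_2$ is
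\[
J=E(v_1)\Big(\int_{\lambda_2}^{\lambda_1}q^{-1}d\lambda\Big)E(v_2)^T .
\]
Hence $\det J=Q^2$, and $\gamma$ has no conjugate points. On a null geodesic the van Vleck determinant is $(\lambda_1-\lambda_2)^2/\det J$ \cite{Visser}, so
\begin{equation}
U=(\lambda_1-\lambda_2)/Q.\label{U}
\end{equation}
This is the form known for plane waves and Penrose limits \cite{HS}.

Next we show that (\ref{had}) holds near $\Gamma\times\Gamma$ for any compact segment $\Gamma$ of $\gamma$, however long. The map $(x,X)\mapsto(x,\exp_xX)$ is injective and nonsingular on the compact set of vectors that join points of $\Gamma$ along $\Gamma$. It is therefore a diffeomorphism near that set. This extends $\sigma$, $U$ and the Hadamard recursion for $V$ to a neighbourhood of $\Gamma\times\Gamma$. After Borel summation of $V$, the singular part $W_s$ of (\ref{had}) solves the field equation in $x_1$ up to a smooth term \cite{Fried}.

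We use two published theorems.
\begin{itemize}
\item The wave front set of a Hadamard two-point function contains only pairs of nonzero covectors that are cotangent to a null geodesic joining the two points \cite{Rad}.
\item If the wave operator in $x_1$ maps a distribution to a smooth function, then the part of its wave front set with nonzero first covector is invariant under the null geodesic flow in $x_1$ \cite{DH}.
\end{itemize}
Two distinct points of $\Gamma$ are joined by no null geodesic other than $\gamma$. Otherwise we could continue along $\gamma$ and obtain a broken null path between points of $\mathcal H$, contradicting achronality. The singular directions of $W_s$ are multiples of $d\sigma$, which is also cotangent to $\gamma$. So any singularity of $W-W_s$ over $\Gamma\times\Gamma$ has its first covector along $\gamma$. It would propagate until $x_1$ is close to $x_2$, where $W-W_s$ is smooth. Hence there is none, and $W-W_s$ is smooth near $\Gamma\times\Gamma$.

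It remains to find $\sigma(x_N(v_1),x_N(v_2))$. This function is smooth in $(N^2,v_1,v_2)$. It vanishes at $N=0$, and to second order at $v_1=v_2$. It therefore equals $-\frac12N^2(v_1-v_2)^2S$ with $S$ smooth. The first variation formula and (\ref{hode}) give
\[
\frac{\partial\sigma}{\partial(N^2)}\Big|_{N=0}=(\lambda_1-\lambda_2)\Big[e^{-K}h\Big]_{v_2}^{v_1}=-\frac12(\lambda_1-\lambda_2)P .
\]
So $S=(\lambda_1-\lambda_2)P/(v_1-v_2)^2+O(N^2)$ with all derivatives, and $S>0$.

On the timelike curve $x_N$, the first term of (\ref{had}) is the distribution $-U/[4\pi^2N^2S\,(v_1-v_2-i0)^2]$. The other terms are integrable, with $L^1$ norm $O(|\ln N|)$. Insert this and (\ref{U}) into (\ref{resp}). We conclude that \emph{in every Hadamard state, and for every field mass $\mu$, $\mathcal F_N=\mathcal F+O(N^2|\ln N|)$, where}
\begin{equation}
\mathcal F(\omega)=\iint dv_1dv_2\,\chi(v_1)\chi(v_2)\,e^{-i\omega(v_1-v_2)}W_0,\qquad W_0=-\frac1{4\pi^2PQ}.\label{W0}
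\end{equation}
The double pole is read as $(v_1-v_2-i0)^{-2}$. No expansion in $\ep$ has been made in (\ref{W0}).

We now extract the spectrum. Take $\chi(v)=\chi_0(\ep v)$, with $\chi_0$ supported in a compact subinterval of an era of type (I) or (II). Write $v_{1,2}=\bar v\pm s/2$ and normalize $K(\bar v)=0$, $q(\bar v)=1$. Since $PQ$ is even in $s$, take $s>0$. Let $\kappa$, $\kappa_1=d\kappa/dv$, $q_1=dq/dv$ and $\Theta=\frac12\mathrm{tr}\,q_1$ be the values at $\bar v$. Define
\[
Z(\kappa)=\int_{-s/2}^{s/2}e^{\kappa y}dy=\frac2\kappa\sinh\frac{\kappa s}2,\qquad
\langle y^j\rangle=\frac1Z\int_{-s/2}^{s/2}y^je^{\kappa y}dy,
\]
and put $\eta=(\ep s+k\ep s^2)^2$.

Suppose first that $k\ep s^2\le c_1$, with $c_1$ a small constant, so that $\eta$ is small. For $|y|\le s/2$, (\ref{slow}) gives
\[
e^{\pm K(\bar v+y)}=e^{\pm\kappa y}\big[1\pm\tfrac12\kappa_1y^2+O(\eta)\big],\qquad q^{-1}(\bar v+y)=1-q_1y+O(\eta).
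\]
Also $\det q(v_1)\det q(v_2)=1+O(\eta)$, because the linear terms cancel. Changing $y\to-y$ in $P$, we get
\[
P=Z\big[1-\tfrac12\kappa_1\langle y^2\rangle+O(\eta)\big],\qquad
Q=Z\big[1+\tfrac12\kappa_1\langle y^2\rangle-\Theta\langle y\rangle+O(\eta)\big].
\]
The terms in $\kappa_1$ cancel in the product. Moreover $\langle y\rangle=\partial_\kappa\ln Z$ and $0\le\partial_\kappa^2\ln Z\le s^2$. The remaining term is therefore a shift of $\kappa$:
\begin{equation}
PQ=Z(\kappa-\Theta/2)^2\,[1+O(\eta)].\label{shift}
\end{equation}

Suppose instead that $k\ep s^2>c_1$. By (\ref{slow}), $q$ and $q^{-1}$ stay bounded over times of order $1/\ep$, and $\kappa\ge ck$. So each of $P$, $Q$ and $Z(\kappa-\Theta/2)$ is at least $ck^{-1}e^{cks}$. Since $ks\ge(c_1k/\ep)^{1/2}$, we also have $k^2e^{-cks}\le C\ep^2$. Combining this with (\ref{shift}), we find in both ranges
\begin{equation}
\Big|\frac1{PQ}-\frac1{Z(\kappa-\Theta/2)^2}\Big|\le C\ep^2e^{-ck|s|}.\label{kernel}
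\end{equation}

We make two replacements in (\ref{W0}). We replace $PQ$ by $Z(\kappa-\Theta/2)^2$, and then $\chi(v_1)\chi(v_2)=\chi(\bar v)^2+O(\ep^2s^2)$ by $\chi(\bar v)^2$. Each changes the $s$-integral by $O(\ep^2/k)$, uniformly in $\omega$. The remaining integral is the standard one,
\[
-\frac{T^2}{4}\int_{-\infty}^\infty\frac{e^{-i\omega s}\,ds}{\sinh^2[\pi T(s-i0)]}=\frac1{2\pi}\frac{\omega}{e^{\omega/T}-1}.
\]
The variable $\bar v$ ranges over an interval of length $O(1/\ep)$. We have proved that \emph{in an era of type (I) or (II), along every generator and uniformly in $\omega$, the response has the Planck form}
\begin{equation}
\ep\,\mathcal F(\omega)=\int du\,\chi_0(u)^2\,\frac1{2\pi}\frac\omega{e^{\omega/T}-1}+O\Big(\frac{\ep^2}k\Big),\qquad T=\frac1{2\pi}\Big(\kappa-\frac\Theta2\Big).\label{planck}
\end{equation}
Here $\kappa$ and $\Theta$ are given by (\ref{kappa}) and (\ref{Theta}), and $T$ is evaluated on the generator. The proper temperature of the detector is $T/N$. At $\omega=k$ the $T$-derivative of the Planck factor is of order one, and $\chi_0$ is arbitrary. So the response determines every term in the expansion of $T$ that is larger than $\ep^2/k$.

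In a non-extreme era, with $\rho_+^2=r_+^2+a^2\cos^2\theta$, substitution of (\ref{RI}) gives, up to $O(\ep^2)$,
\begin{gather}
\kappa_p=\kappa_0+\frac{\dot r_+}{\Sigma_+}\Big(\frac1{\kappa_0}-4r_++\kappa_0a^2\sin^2\theta\Big),\qquad
\Theta=\frac{2(r_+\dot r_++a\dot a)}{\Sigma_+},\nonumber\\
\ell\ln\frac{\rho^2}D=\frac{2ar_+(a\dot r_+-r_+\dot a)\sin^2\theta}{\rho_+^2\Sigma_+}.\label{pieces}
\end{gather}
The temperature at each point of the horizon is therefore
\begin{align}
2\pi T(v,\theta)={}&\kappa_0+\frac1{\Sigma_+}\Big(\frac{\dot r_+}{\kappa_0}-5r_+\dot r_+-a\dot a\Big)\nonumber\\
&+\frac{a\sin^2\theta}{\Sigma_+}\Big[\kappa_0a\dot r_++\frac{2r_+(a\dot r_+-r_+\dot a)}{r_+^2+a^2\cos^2\theta}\Big]+O(\ep^2).\label{TI}
\end{align}

\section{Conclusion and Discussion}

A detector hovering at the horizon of a slowly evolving Kerr black hole registers a Planck spectrum, independently of the Hadamard state. The error in (\ref{planck}) is smaller than the first dynamical correction to the temperature, so that correction is observable in principle. For a stationary hole, (\ref{TI}) reduces to Hawking's value $\kappa_0/2\pi$.

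The equator and the poles differ by
\begin{equation}
2\pi(T_{\rm eq}-T_{\rm pole})=\frac a{\Sigma_+}\Big[\Big(\kappa_0+\frac2{r_+}\Big)a\dot r_+-2\dot a\Big]+O(\ep^2).
\end{equation}
This confirms the angular dependence proposed in \cite{YZL} but changes its size. By (\ref{DR}) and (\ref{pieces}), their formula gives only the term containing $\kappa_0$. For small constant $a$ we have $\kappa_0+2/r_+\simeq5\kappa_0$, so the difference is five times larger. If the hole is spun up at fixed mass, the equator is colder than the poles.

The term $-\Theta/2$ comes from the focusing of neighbouring generators, which a purely radial analysis misses. By (\ref{slow}) and the Raychaudhuri equation, $\mathrm{Ric}(\ell,\ell)=\kappa\Theta+O(\ep^2)$. Hence
\[
(2\pi T)^2=\kappa^2-\mathrm{Ric}(\ell,\ell)+O(\ep^2).
\]
The analogous combination of acceleration and Ricci curvature appears in a known prescription that reads a temperature from one Taylor coefficient of the two-point function; see the discussion in \cite{HK}. Eq.~(\ref{planck}) shows that here it governs the whole spectrum.

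We turn to the extreme case. In \cite{YZL} it is defined by the coincidence of the two roots for $R$ in (\ref{null}), that is, by $(1-2\dot R)R=m$. What remains of (\ref{DR}) is then of order $\dot R$. Under (\ref{hyp}) this coincidence never occurs on the event horizon, since $\kappa_p\ge c\sqrt\ep$. Instead, (\ref{bounds}) and (\ref{kappa}) give
\begin{equation}
c\sqrt\ep\le\kappa\le C\sqrt\ep\qquad\text{whenever }|a|=m .
\end{equation}

In an extreme era, (\ref{RII}) gives, up to $O(\ep^{3/2})$,
\[
\kappa_p=\frac{\sqrt{\dot m}}m-\frac{\dot m}m+\frac{\ddot m}{2\dot m},\qquad\Theta=\frac{2\dot m}m .
\]
Also $\rho^2/D=\frac12(1+\cos^2\theta)+O(\sqrt\ep)$, so $\ell\ln(\rho^2/D)=O(\ep^{3/2})$. By (\ref{planck}), \emph{a hole that stays extreme while it accretes has a Planck spectrum with}
\begin{equation}
2\pi T=\frac{\sqrt{\dot m}}m-\frac{2\dot m}m+\frac{\ddot m}{2\dot m}+O(\ep^{3/2}).\label{TII}
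\end{equation}
To this order $T$ is uniform over the horizon. Its leading term is $4\sqrt{\dot m}$ times the temperature of a Schwarzschild hole of the same mass. The square root arises because $\Delta$ has a double zero. To grow at the rate $\dot m$, the horizon must lie at a coordinate distance $2m\sqrt{\dot m}$ outside that zero.

The hole may also be extreme at a single moment $v_0$, with $\nu=\sqrt{\ddot d(v_0)/2}=\ep\nu_0>0$. At fixed $\theta$, put $v=v_0+y/\sqrt\ep$ and $R-m=\sqrt\ep\,X(y)$. By (\ref{bounds}), $c\le X\le C(1+|y|)$ and $dX/dy$ is bounded. So every sequence $\ep\to0$ has a subsequence along which $X$ converges locally uniformly. By (\ref{null}), the limit solves
\[
4m^2\Big(\frac{dX}{dy}+\frac{dM}{du}\Big)=X^2-\nu_0^2y^2,
\]
with $m$ and $dM/du$ evaluated at $v_0$. The function $\psi=\exp(-\int X\,dy/4m^2)$ decays as $y\to+\infty$ and satisfies
\[
16m^4\,\frac{d^2\psi}{dy^2}=\Big(\nu_0^2y^2+4m^2\frac{dM}{du}\Big)\psi .
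\]
It is thus a multiple of the parabolic cylinder function $\mathcal U\big(\dot m/2\nu,\;y\sqrt{\nu_0/2m^2}\big)$, and the limit is unique. The logarithmic derivative of $\mathcal U(\alpha,\cdot)$ at the origin is $-\sqrt2\,\Gamma(\frac34+\frac\alpha2)/\Gamma(\frac14+\frac\alpha2)$ \cite{DLMF}. Since $\kappa=(R-m)/2m^2+O(\ep)$ at $v_0$, we obtain
\begin{equation}
\kappa(v_0)=\frac{2\sqrt\nu}{m}\,\frac{\Gamma\big(\frac34+\frac{\dot m}{4\nu}\big)}{\Gamma\big(\frac14+\frac{\dot m}{4\nu}\big)}\,[1+o(1)].
\end{equation}
For $\nu\ll\dot m$ this returns $\sqrt{\dot m}/m$. Near such a moment $\kappa$ changes on the time scale $1/\kappa$, so we do not assign a temperature there. The response is still given by (\ref{W0}).

These results concern a test scalar field on the prescribed metric (\ref{metric}), with the limit $N\to0$ taken before $\ep\to0$. Like the temperatures of \cite{YZL,MP,KPV}, ours is local to the horizon. The flux at infinity involves time-dependent scattering and has not been computed here. Finally, $T$ refers to detectors whose redshift relative to the advanced time is constant. For another slowly varying clock, $d\tilde v=n(\ep v)\,dv$, the same proof gives $2\pi\tilde T=(\kappa-\Theta/2-\dot n/n)/n$. This describes detectors on different worldlines, and for each family of worldlines the answer is unique.

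\end{document}
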